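\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Pseudo-unitary and unitary modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Godfard's Hodge structures on conformal blocks, we prove that a
pseudo-unitary modular category is unitary whenever it is generated by
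simple objects whose fusion graphs have no multiple edges.
\end{abstract}

\maketitle

\section{Introduction}

The modules of a strongly rational vertex operator algebra form a modular
category \cite{huang}, and for a modular category $\CC$ there are two
notions of positivity. One calls $\CC$ unitary if, up to equivalence, its
morphisms have adjoints satisfying
$$(f\otimes g)^{\dagger}=f^{\dagger}\otimes g^{\dagger}$$
and making every endomorphism algebra a $C^{*}$-algebra. One calls $\CC$
pseudo-unitary if, for a suitable spherical structure,
$$d_{x}>0\quad\mbox{for every simple object }x,$$
where $d_{x}$ is the quantum dimension. The second notion is due to
Etingof, Nikshych and Ostrik \cite{eno}. It is easy to check, and it holds
for a strongly rational vertex operator algebra as soon as the nonvacuum
irreducible modules have positive conformal weights (\cite{djx},
\cite{dln}). Every unitary category is pseudo-unitary, and the converse is
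an old open problem (cf.\ \cite{eno}, \cite{rsw}).

Unitarity has been established for several families. Wenzl \cite{wenzl}
and Xu \cite{xu} proved it for quantum groups at the appropriate roots of
unity, and Galindo, Hong and Rowell \cite{ghr} for weakly
group-theoretical categories. For module categories of unitary vertex
operator algebras it was proved by Gui in many cases \cite{gui}, and the
general strongly rational unitary case is treated in \cite{oai}. It is also
known that a unitary structure is unique \cite{reutter} and makes every
braiding unitary \cite{galindo}. Each of the existence theorems starts from
a quantum group, from finite groups, or from a given inner product.

In a recent work \cite{god}, Godfard proved that the conformal blocks of
an arbitrary braided fusion category carry complex variations of Hodge
structure which are compatible with gluing (for $SO(3)$ theories see also
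\cite{dm}). In particular the braid group representations preserve
Hermitian forms. These forms are indefinite in general, and one is led to
ask what positivity of the dimensions says about the Hodge degrees.

Our aim here is to show that pseudo-unitarity implies unitarity for every
modular category generated by simple objects $x$ such that $y\otimes x$ is
multiplicity free for all simple $y$. This solves the problem for all
modular categories whose fusion coefficients are $0$ or $1$, and for many
with arbitrarily large coefficients. Nothing is assumed about the origin of
the category. We first show that the identity of $y\otimes x$ generates a
unitary representation of the pure braid group on four strands. This forces
a relation among Hodge degrees, and a comparison with the mirror image then
shows that all the braid group representations are unitary. From these
representations we construct the unitary structure. We do not solve the
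problem for arbitrary fusion rules, or for fusion categories that are not
modular.

\section{Positive dimensions and unitarity}

In this section we prove two theorems, the first on braid group
representations and the second on the category itself.

We begin with notation, referring to \cite{bk} and \cite{turaev} for the
basic theory. Let $\CC$ be a modular category over $\C$, taken to be
strict. Let $I$ be a set of representatives of its simple objects, with
$\one\in I$. We write $\bar{x}$ for the dual of $x$, $c$ for the braiding
and $\tr$ for the quantum trace. The matrix
$s_{xy}=\tr(c_{y,x}c_{x,y})$, $x,y\in I$, is invertible, and
\begin{equation}\label{etrace}
\tr f=\sum_{z\in I}d_{z}\Tr\bigl(f\,|\,\Hom(z,X)\bigr)
\quad\mbox{for }f\in\End X.
\end{equation}
Throughout we assume that $\CC$ is pseudo-unitary, and we use the spherical
structure for which $d_{x}>0$ for all $x\in I$
\cite[Proposition 8.23]{eno}. Modularity depends only on the braiding, so
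it is not affected by this choice.

\begin{de}
An object $x\in I$ is \emph{multiplicity free} if
$\dim\Hom(z,y\otimes x)\le 1$ for all $y,z\in I$. Let $S$ be the set of
such objects. We say that $S$ \emph{generates} $\CC$ if every simple object
is a summand of a tensor product of objects of $S$.
\end{de}

The set $S$ is closed under duality, since
$\Hom(z,y\otimes\bar{x})\cong\Hom(z\otimes x,y)$.

By a \emph{tangle} we mean a framed oriented tangle with components colored
by $I$. Its source and target are \emph{words} in the letters $(x,\pm)$,
$x\in I$. A word $w$ determines a tensor product $[w]$, where $(x,+)$
stands for $x$ and $(x,-)$ for $\bar{x}$. A tangle $T:w\to w'$ determines a
morphism $F(T):[w]\to[w']$, where $F$ is the Reshetikhin--Turaev functor.
Let $T^{*}:w'\to w$ be obtained by reflecting $T$ in a horizontal plane and
reversing all orientations. We extend $*$ antilinearly to linear
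combinations of tangles. For a braid $b$ one has $b^{*}=b^{-1}$. A word is
\emph{positive} if all its signs are $+$. For a positive word $u$, let
$B(u)$ be the group of braids from $u$ to $u$. It contains the pure braid
group with finite index.

A \emph{variation} on a local system $E$ over a complex manifold will mean
a polarizable complex variation of Hodge structure. This is a smooth
decomposition $E=\bigoplus_{p\in\Q}E^{p}$ such that
\begin{equation}\label{egriffiths}
\nabla E^{p}\subset A^{1,0}(E^{p-1})\oplus A^{1}(E^{p})\oplus
A^{0,1}(E^{p+1}),
\end{equation}
and such that some flat Hermitian form, called a polarization, makes the
decomposition orthogonal and is definite of sign $(-1)^{\lfloor p\rfloor}$
on $E^{p}$. We record the decomposition by the operator $G$ which acts as
$p$ on $E^{p}$.

Let $X_{n}$ be the space of $n$ ordered distinct points of $\C$, and let
$X_{n}^{+}$ be the real chamber $t_{1}<\cdots<t_{n}$. For
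$z,x_{1},\dots,x_{n}\in I$, the action of pure braids defines a local
system $E(z;x_{1},\dots,x_{n})$ on $X_{n}$. Its fibers over $X_{n}^{+}$ are
all identified with $\Hom(z,x_{1}\otimes\cdots\otimes x_{n})$. A bracketing
$\beta$ of $n$ letters decomposes this space into a direct sum of tensor
products of spaces $\Hom(y'',y\otimes y')$, with one factor for each vertex
of the tree of $\beta$. We write $t\to\beta$ when $t\in X_{n}^{+}$ tends to
the degenerate configuration in which the points collide as prescribed by
$\beta$.

We use the existence theorem of \cite{god} in the following form:

\begin{prop}\label{pgod}
There are variations on all the local systems $E(z;x_{1},\dots,x_{n})$, and
diagonalizable operators $G(z;y,x)$ on the spaces $\Hom(z,y\otimes x)$ with
$G(y;y,\one)=0$, having these properties.

{\rm (a)} The variations are compatible with permutations of the points.

{\rm (b)} As $t\to\beta$, the operator $G_{t}$ tends to the operator
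$G_{\beta}$ which, on each summand of the decomposition given by $\beta$,
is the sum of the operators $G(y'';y,y')$ acting on the tensor factors.
\end{prop}

\begin{rem}
In \cite{god} the variations live on smooth proper stacks, and the gluing,
vacuum and permutation isomorphisms preserve them. We have pulled them back
to $X_{n}$. For $n=2$ the stack has dimension zero, which gives
$G(z;y,x)$. Property (b) is the iterated gluing isomorphism at a maximally
degenerate point, together with the continuity of $G$ there.
\end{rem}

Two classical results will also be used. The first is the theorem of the
fixed part (\cite[Theorem 7.22]{schmid}, \cite[\S 1]{deligne}), applied to
$\Hom(E_{1},E_{2})$. The second is Ocneanu rigidity
(\cite[Theorem 2.28 and Remark 2.33]{eno}; see also \cite{god}).

\begin{prop}\label{pfixed}
Let $(E_{1},G_{1})$ and $(E_{2},G_{2})$ be variations on $X_{n}$. If
$\phi:E_{1}\to E_{2}$ is flat, then $G_{2}\phi-\phi G_{1}$ is flat.
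\end{prop}

\begin{prop}\label{pocneanu}
Let $\CC_{s}$ be braided fusion categories with the same simple objects and
fusion rules, whose associativity and braiding constants depend
continuously on a parameter $s$ in a disk. Then any two of them are related
by a braided equivalence fixing the isomorphism class of each simple
object.
\end{prop}

The next lemma describes the effect of taking mirror images.

\begin{lem}\label{lmirror}
Let $w$ be a word.

{\rm (a)} For every linear combination $t$ of tangles $w\to w$, we have
$\tr F(t^{*})=\overline{\tr F(t)}$.

{\rm (b)} For $z\in I$ there is a linear combination $R_{w,z}$ of tangles
$w\to w$ such that $F(R_{w,z})$ and $F(R_{w,z}^{*})$ both equal the
projection onto the $z$-isotypic part of $[w]$.
\end{lem}

\begin{proof}
For (a) it suffices to show that $F(L^{*})=\overline{F(L)}$ for a link $L$.
A change of framing multiplies $F(L)$ by a root of unity, by Vafa's
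theorem, and multiplies $F(L^{*})$ by its inverse. By Alexander's theorem
we may therefore assume that $L$ is the closure of some $b\in B(u)$. Then
$L^{*}$ is the closure of $b^{-1}$. By Proposition \ref{pgod}(a), the group
$B(u)$ acts through a finite quotient on the convex cone of polarizations
of $\Hom(z,[u])$. It therefore fixes one of them. On this space the traces
of $b$ and $b^{-1}$ are thus complex conjugate, and (a) follows from
(\ref{etrace}).

For $k\in I$, let $R_{k}$ be the identity tangle of $w$ encircled by a loop
of color $k$, namely the partial closure of the double braiding of $w$ with
$k$. On the $y$-isotypic part of $[w]$, $F(R_{k})$ acts as $s_{yk}/d_{y}$.
By (a) for the Hopf link, $F(R_{k}^{*})$ acts there as
$\overline{s_{yk}}/d_{y}$. Choose $\lambda_{k}\in\C$ with
$\sum_{k}\lambda_{k}s_{yk}/d_{y}=\delta_{yz}$ for all $y$, and set
$R_{w,z}=\sum_{k}\lambda_{k}R_{k}$.
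\end{proof}

For $y\in I$ set $\kappa_{y}=G(\one;y,\bar{y})$, which is a scalar. If
$x\in S$ and $z$ occurs in $y\otimes x$, then $G(z;y,x)$ and
$G(\bar{z};\bar{x},\bar{y})$ are scalars as well.

\begin{lem}\label{ldegree}
Let $x\in S$ and $y,z\in I$, and suppose that $z$ occurs in $y\otimes x$.
Then
\begin{equation}\label{edegree}
G(z;y,x)+G(\bar{z};\bar{x},\bar{y})=\kappa_{y}+\kappa_{x}-\kappa_{z}.
\end{equation}
\end{lem}

\begin{proof}
Bending the last two strands down identifies the fiber of
$E(\one;y,x,\bar{x},\bar{y})$ with $\End(y\otimes x)$. Since $x\in S$, the
isotypic projections $P_{z}$ form a basis of this algebra. Define
$$\Bigl(\sum_{z}f_{z}P_{z},\ \sum_{z}g_{z}P_{z}\Bigr)
=\sum_{z}d_{z}f_{z}\overline{g_{z}}.$$
This form is positive definite because $d_{z}>0$. Let $T$ be a tangle from
the positive word $w=(y,x)$ to itself, and write $F(T)=\sum g_{z}P_{z}$.
Lemma \ref{lmirror}(a), applied to $TR_{w,z}$, gives
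$F(T^{*})=\sum\overline{g_{z}}P_{z}$. Hence
\begin{equation}\label{eform}
(f,F(T))=\tr\bigl(F(T^{*})f\bigr)\quad\mbox{for }f\in\End(y\otimes x).
\end{equation}

Let $N$ be the tangle formed by two nested cups of colors $y$ and $x$. The
vector $v=F(N)$ corresponds to $\id_{y\otimes x}$. For a pure braid $b$ on
four strands, $bv$ corresponds to $F(T_{b})$, where $T_{b}$ is obtained by
bending $bN$. The closure of $T_{b'}^{*}T_{b}$ is isotopic to
$(b'N)^{*}(bN)$, so (\ref{eform}) yields
$$(bv,b'v)=F(N^{*}b'^{-1}bN).$$
The form is therefore invariant on the span $U$ of the vectors $bv$.

Thus $U$ is a unitary local system, and it carries the variation with
$G=0$. By Proposition \ref{pfixed}, applied to the inclusion of $U$, the
vector $G_{t}v$ does not depend on $t\in X_{4}^{+}$. Consequently
$G_{\beta}v$ does not depend on $\beta$. For the bracketing
$(y(x\bar{x}))\bar{y}$ we get $(\kappa_{y}+\kappa_{x})v$. For the
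bracketing $(yx)(\bar{x}\bar{y})$, each $P_{z}$ spans a summand of the
decomposition, with eigenvalue
$$\kappa_{z}+G(z;y,x)+G(\bar{z};\bar{x},\bar{y}).$$
Since $v=\sum_{z}P_{z}$, comparing coefficients gives (\ref{edegree}).
\end{proof}

We can now prove the first of our two theorems.

\begin{thm}\label{tbraid}
Let $\CC$ be a pseudo-unitary modular category generated by its
multiplicity free simple objects. Then for every positive word $u$ and
every $z\in I$, the group $B(u)$ preserves a positive definite Hermitian
form on $\Hom(z,[u])$.
\end{thm}

\begin{proof}
By averaging over a finite quotient, it suffices to treat pure braids. Each
letter of $u$ is a summand of a tensor product of objects of $S$. After
cabling the strands and passing to a subrepresentation, we may thus assume
that $u=(x_{1},\dots,x_{n})$ with all $x_{i}\in S$ and $n\ge2$. Set
$$E=E(z;x_{1},\dots,x_{n}),\qquad
E'=E(\bar{z};\bar{x}_{n},\dots,\bar{x}_{1}),$$
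and let $G$ and $G'$ be their grading operators. Every vector in the fiber
of $E'$ is the dual of a unique morphism $g:[u]\to z$. We pair it with
$f\in\Hom(z,[u])$ by taking the scalar $gf$. This pairing is perfect.

Consider the antiholomorphic involution
$$\rho(t_{1},\dots,t_{n})=(-\overline{t_{n}},\dots,-\overline{t_{1}})$$
of $X_{n}$. It preserves $X_{n}^{+}$ and sends the standard braid generator
$\sigma_{i}$ to $\sigma_{n-i}^{-1}$. The dual of $c_{x,x'}$ is
$c_{\bar{x},\bar{x}'}$. Hence, when a braid $b$ replaces $f$ by $F(b)f$,
the braid $\rho(b)$ replaces $g$ by $gF(b)^{-1}$. The pairing therefore
identifies $E$ with the dual of the local system $\rho^{*}E'$.

By (\ref{egriffiths}), the pullback of a variation along an antiholomorphic
map is a variation once the sign of the grading is changed. Passing to the
dual changes this sign again. So $E$ carries a second variation, whose
grading operator at $t$ is the transpose $(G'_{\rho(t)})^{T}$. By
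Proposition \ref{pfixed}, applied to the identity map, the operator
$G_{t}-(G'_{\rho(t)})^{T}$ commutes with all pure braids. Let $\beta$ be
the bracketing nested to the left and $\beta'$ the one nested to the right.
As $t\to\beta$ we have $\rho(t)\to\beta'$. Therefore
\begin{equation}\label{ecommute}
G_{\beta}-(G'_{\beta'})^{T}\quad\mbox{commutes with all pure braids.}
\end{equation}

The summands of the decomposition given by $\beta$ are lines. They are
indexed by the sequences $x_{1}=y_{1},y_{2},\dots,y_{n}=z$ in which $y_{i}$
occurs in $y_{i-1}\otimes x_{i}$. The dual lines are the summands given by
$\beta'$, with intermediate objects $\bar{y}_{i}$. By Lemma \ref{ldegree},
$G_{\beta}+(G'_{\beta'})^{T}$ acts on each line as
$$\sum_{i=2}^{n}\bigl(G(y_{i};y_{i-1},x_{i})
+G(\bar{y}_{i};\bar{x}_{i},\bar{y}_{i-1})\bigr)
=\kappa_{x_{1}}+\cdots+\kappa_{x_{n}}-\kappa_{z}.$$
This does not depend on the line. Together with (\ref{ecommute}), it shows
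that $G_{\beta}$ commutes with all pure braids.

Finally, $G_{\beta}$ is the Hodge grading at a point of the proper stack on
which the variation is defined. Its eigenspaces are thus subrepresentations
on each of which a polarization is definite. Changing the sign of the
polarization on the negative ones gives the required form.
\end{proof}

\begin{rem}
The Yang--Lee category has simple objects $\one$ and $x$, with
$x\otimes x=\one\oplus x$ and $d_{x}=(1-\sqrt{5})/2$. Its simple objects
are multiplicity free, but the invariant form on $\End(x\otimes x)$ in the
proof of Lemma \ref{ldegree} has signature $(1,1)$. This is the point at
which the argument needs positive dimensions.
\end{rem}

We next pass from braids to projections. The averaging in the following
proof is the law of large numbers familiar from the character theory of the
infinite symmetric and braid groups (cf.\ \cite{gk}).

\begin{lem}\label{lpositive}
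Assume that $S$ generates $\CC$. Let $y,x,x'\in I$, and let
$b:y\otimes x\otimes x'\to y\otimes x'\otimes x$ be a crossing of the last
two strands, of either sign. Let $P$, $P'$ and $Z$ be isotypic projections
of $y\otimes x$, $y\otimes x'$ and $y\otimes x\otimes x'$, respectively.
Then
$$\tr\bigl(b^{-1}(P'\otimes\id)\,b\,(P\otimes\id)\,Z\bigr)\ge0.$$
\end{lem}

\begin{proof}
Let $u$ and $a$ be positive words. For $\xi\in\C[B(ua)]$, let
$\mathcal E(\xi)\in\End[u]$ be the partial trace of $F(\xi)$ over $[a]$,
divided by the dimension of $[a]$. Given another positive word $a'$, insert
its strands between $u$ and $a$ by setting
$$\tilde{\xi}=(\id_{u}\otimes c_{a,a'})(\xi\otimes\id_{a'})
(\id_{u}\otimes c_{a,a'})^{-1}\in\C[B(ua'a)].$$
Once the strands of $a$ are closed, the inserted strands slide free. Hence
\begin{equation}\label{einsert}
\mbox{the normalized partial trace of $F(\tilde{\xi})$ over $[a]$ is }
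\mathcal E(\xi)\otimes\id_{a'}.
\end{equation}

Let $\tau$ denote the quantum trace normalized by $\tau(\id)=1$. For
$1\le j\le n$, let $\xi_{j}\in\C[B(ua^{n})]$ be obtained from $\xi$ by
inserting $a^{j-1}$ in this way and appending $a^{n-j}$. Taking partial
traces from the right and using (\ref{einsert}), we get
$$\tau F(\xi_{j}^{*}\xi_{k})
=\tau\bigl(\mathcal E(\xi^{*})\mathcal E(\xi)\bigr)
\quad\mbox{for }j\ne k.$$
By Theorem \ref{tbraid} and (\ref{etrace}), $\tau F(\eta^{*}\eta)\ge0$ for
every $\eta\in\C[B(ua^{n})]$. For $\eta=(\xi_{1}+\cdots+\xi_{n})/n$ this
reads
$$\frac{1}{n}\,\tau F(\xi^{*}\xi)
+\frac{n-1}{n}\,\tau\bigl(\mathcal E(\xi^{*})\mathcal E(\xi)\bigr)\ge0.$$
Letting $n\to\infty$, we obtain
\begin{equation}\label{elln}
\tr\bigl(\mathcal E(\xi^{*})\mathcal E(\xi)\bigr)\ge0.
\end{equation}

Call a pair of endomorphisms of $[u]$ \emph{good} if it equals
$(\mathcal E(\xi),\mathcal E(\xi^{*}))$ for some $a$ and $\xi$. By
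(\ref{einsert}), two good pairs $(f,f')$ and $(g,g')$ can be realized on
disjoint sets of auxiliary strands. It follows that $(fg,g'f')$ and
$(f+\lambda g,f'+\overline{\lambda}g')$, $\lambda\in\C$, are good. Goodness
is also preserved by conjugating with a braid and, again by
(\ref{einsert}), by tensoring on the right with an identity. The proof of
Lemma \ref{lmirror}(b) shows that $(Q,Q)$ is good for every isotypic
projection $Q$.

Put $Q_{1}=P\otimes\id$ and $Q_{2}=b^{-1}(P'\otimes\id)b$. Then
$(Q_{2}Q_{1}Z,\,ZQ_{1}Q_{2})$ is good. Since $Q_{1}$ and $Q_{2}$ are
idempotents and $Z$ is a central idempotent, (\ref{elln}) gives
$\tr(Q_{2}Q_{1}Z)\ge0$.
\end{proof}

We turn to the second theorem. Its proof uses path bases, as is customary
in the theory of subfactors \cite{ek}.

\begin{thm}\label{tmain}
Every pseudo-unitary modular category generated by its multiplicity free
simple objects is unitary. In particular, every pseudo-unitary modular
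category whose fusion coefficients are at most $1$ is unitary.
\end{thm}

\begin{proof}
In this proof all words have letters $(x,\pm)$ with $x\in S$, and $\bar{a}$
is the letter $a$ with the opposite sign. Form a graph with vertex set $I$,
having an edge $e$ labeled $a$ from $y$ to $z$ whenever
$\Hom(z,y\otimes[a])\ne0$. Choose a basis vector $v_{e}$ of this
one-dimensional space. Each edge $e$ has a reverse $\bar{e}$, labeled
$\bar{a}$, and the graph is connected. A path $\pi$ from $y$ to $z$ with
word $w$ gives, by composing the $v_{e}$, a vector
$v_{\pi}\in\Hom(z,y\otimes[w])$. These vectors form a basis. We shall
rescale the $v_{e}$ so that all crossings have unitary matrices.

Call the crossings $aa'\to a'a$ of both signs, the cups
$\emptyset\to a\bar{a}$ and the caps $a\bar{a}\to\emptyset$
\emph{elementary}. Consider triples $m=(T,\pi,\pi')$, where $T:w\to w'$ is
elementary and $\pi,\pi'$ are paths from some $y$ to some $z$, with words
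$w,w'$. Let $\langle m\rangle$ be the coefficient of $v_{\pi'}$ in
$(\id_{y}\otimes F(T))v_{\pi}$, and put $m^{*}=(T^{*},\pi',\pi)$. We call
$m$ a \emph{move} if $\langle m\rangle\ne0$, and a \emph{reversible} move
if also $\langle m^{*}\rangle\ne0$. A move acts on a longer path by
replacing a subpath $\pi$ by $\pi'$, and $\langle m\rangle$ is the
corresponding matrix entry of $\id\otimes F(T)\otimes\id$.

First, we claim that $\langle m\rangle\langle m^{*}\rangle\ge0$. For a
crossing, $d_{z}\langle m\rangle\langle m^{*}\rangle$ is a trace of the
form considered in Lemma \ref{lpositive}. For a cup, $\pi$ is empty and
$\pi'=e\bar{e}$, where $e$ goes from $y$ to some $y'$. The product is then
the partial trace of the projection of $y\otimes[a]$ onto $y'$, which is
$d_{y'}/d_{y}>0$. This proves the claim, and shows that every triple
belonging to a cup or a cap is a reversible move. For a reversible move we
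may now define
$$r(m)=\langle m\rangle\big/\,\overline{\langle m^{*}\rangle}>0,$$
and we have $r(m^{*})=r(m)^{-1}$.

Second, suppose that moves $m_{1},\dots,m_{k}$ take a path $\pi_{0}$
through $\pi_{1},\pi_{2},\dots$ back to $\pi_{k}=\pi_{0}$. We claim that
\begin{equation}\label{ecycle}
\mbox{all the $m_{i}$ are reversible, and }\ r(m_{1})\cdots r(m_{k})=1.
\end{equation}
By adding a common initial segment, we may assume that the paths start at
$\one$. The projection $P_{\pi}$ onto $v_{\pi}$ is then a product of
isotypic projections of initial segments. By Lemma \ref{lmirror}(b),
$P_{\pi}=F(R_{\pi})=F(R_{\pi}^{*})$ for some linear combination $R_{\pi}$
of tangles. Let $T_{i}$ be the tangle of $m_{i}$, extended by vertical
strands, and put $t=R_{\pi_{k}}T_{k}\cdots R_{\pi_{1}}T_{1}R_{\pi_{0}}$.
Then
$$F(t)=\prod_{i}\langle m_{i}\rangle\,P_{\pi_{0}},\qquad
F(t^{*})=\prod_{i}\langle m_{i}^{*}\rangle\,P_{\pi_{0}}.$$
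By Lemma \ref{lmirror}(a) the two products are complex conjugate, which
proves (\ref{ecycle}).

Third, we normalize the $v_{e}$. Let $\Pi$ be the category of paths modulo
reversible moves. It is a groupoid, since $e\bar{e}$ is equivalent to an
empty path. Let $\tilde{\Pi}$ be the groupoid of pairs $(\pi,\lambda)$,
with $\lambda\in\R$, modulo the relations
$$(\pi,\lambda)\sim(\pi',\lambda+\log r(m))$$
for reversible moves $m$ taking $\pi$ to $\pi'$. Composition concatenates
the paths and adds the real numbers. Let $\Lambda$ and $\tilde{\Lambda}$ be
the vertex groups of $\Pi$ and $\tilde{\Pi}$ at $\one$. By (\ref{ecycle}),
$\tilde{\Lambda}$ is a central extension of $\Lambda$ by $\R$.

We show that $\tilde{\Lambda}$ is abelian. Let $\ell$ and $\ell'$ be loops
at $\one$, and let $b$ be the braid interchanging their words. Since
$v_{\ell\ell'}=v_{\ell}\otimes v_{\ell'}$, naturality of the braiding gives
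$F(b)v_{\ell\ell'}=v_{\ell'\ell}$. Writing $b$ as a product of crossings,
and doing the same for $b^{-1}$, we obtain
$$1=\sum_{\gamma}\langle\gamma\rangle,\qquad
1=\sum_{\gamma}\langle\gamma^{*}\rangle.$$
Here $\gamma$ runs over the sequences of triples leading from $\ell\ell'$
to $\ell'\ell$ along these crossings, $\gamma^{*}$ is the reversed
sequence, and the brackets denote products of entries. Any nonzero term of
the first sum, followed by any nonzero term of the second, is a cycle of
moves. By (\ref{ecycle}), $\langle\gamma\rangle\ne0$ if and only if
$\langle\gamma^{*}\rangle\ne0$, and all such $\gamma$ have the same ratio
$r=\langle\gamma\rangle/\overline{\langle\gamma^{*}\rangle}$. The two sums
then give $r=1$. Hence $(\ell\ell',0)\sim(\ell'\ell,0)$, as required.

Since $\R$ is divisible, there is a retraction $\tilde{\Lambda}\to\R$.
Choosing a morphism from $\one$ to each vertex, we extend it to a functor
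$\tilde{\Pi}\to\R$. This gives an additive real function $h$ on paths, with
$h(\pi)=h(\pi')+\log r(m)$ for every reversible move $m=(T,\pi,\pi')$.
Replace each $v_{e}$ by $\exp(-h(e)/2)v_{e}$. Then $\langle m\rangle$ is
divided by $r(m)^{1/2}$ and $\langle m^{*}\rangle$ is multiplied by it. We
may therefore assume that
\begin{equation}\label{enormal}
\langle m^{*}\rangle=\overline{\langle m\rangle}
\quad\mbox{for every reversible move }m.
\end{equation}

Next, we show that every move is reversible. For a move $m=(T,\pi,\pi')$,
choose a path $\alpha$ from $\one$ to the initial vertex of $\pi$. Let
$\delta(m)\in\Lambda$ be the class of $\alpha\pi'\bar{\pi}\bar{\alpha}$,
where the bar denotes the reversed path. Suppose that
$\delta(m_{1})+\cdots+\delta(m_{k})=0$. Then the loops
$$\prod_{i}\alpha_{i}\pi_{i}\bar{\pi}_{i}\bar{\alpha}_{i}
\quad\mbox{and}\quad
\prod_{i}\alpha_{i}\pi_{i}'\bar{\pi}_{i}\bar{\alpha}_{i}$$
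are both trivial in $\Lambda$. The moves $m_{i}$ take the first to the
second, and reversible moves take it back. By (\ref{ecycle}), every $m_{i}$
is reversible. So the elements $\delta(m)$ of the irreversible moves
satisfy no nontrivial relation with nonnegative coefficients in
$\Lambda\otimes\Q$. There are finitely many moves, and $\Lambda$ is
finitely generated. By Gordan's theorem of the alternative, some
homomorphism $\Lambda\to\Z$ is positive on all these elements. Extending it
to $\Pi$, we obtain an additive integer function $n$ on paths such that
$n(\pi')-n(\pi)$ is zero for reversible moves and positive for irreversible
ones.

Let $\mathcal W$ be the category whose objects are words, and whose
morphisms $w\to w'$ are the morphisms $[w]\to[w']$ of $\CC$. In the bases
$v_{\pi}$, these are all the matrices indexed by pairs of paths from $\one$
with words $w,w'$ and a common endpoint. The matrix of $f\otimes\id$ is
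obtained from that of $f$ by appending a common path to both indices.
Moreover,
\begin{equation}\label{eleft}
\id_{w''}\otimes f=c_{w',w''}\,(f\otimes\id_{w''})\,c_{w,w''}^{-1}
\quad\mbox{for }f:w\to w'.
\end{equation}
Thus the tensor product and the braiding of $\mathcal W$ are given by
polynomial formulas in the entries $\langle m\rangle$ of the crossings of
both signs.

For $s\in\C^{\times}$, replacing $v_{e}$ by $s^{-n(e)}v_{e}$ changes each
entry $\langle m\rangle$ into $s^{n(\pi')-n(\pi)}\langle m\rangle$. These
are polynomials in $s$, and they are constant for cups and caps. The axioms
of a rigid braided strict monoidal category are polynomial identities in
the entries, so they hold at $s=0$ too. We obtain such structures
$\otimes_{s}$, for all $s\in\C$, on one and the same category of matrices.
Adding direct sums and images of idempotents gives braided fusion
categories $\CC_{s}$ with simple objects indexed by $I$, and
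$\CC_{s}\simeq\CC$ for $s\ne0$.

Represent each simple object by a fixed projection $P_{\pi}$. The
idempotents $P_{\pi}\otimes_{s}P_{\pi'}$ depend polynomially on $s$. Their
ranks in each matrix block are therefore constant, and near $s=0$ their
images have bases depending continuously on $s$. So Proposition
\ref{pocneanu} applies, and $\CC_{0}$ is equivalent to $\CC$ by a braided
equivalence fixing the simple objects. An entry of a crossing is nonzero
exactly when a certain composite of that crossing with isotypic projections
is nonzero, and such an equivalence preserves this condition. But the entry
of an irreversible move would be nonzero in $\CC$ and zero in $\CC_{0}$.
Hence there are no irreversible moves.

It now follows from (\ref{enormal}) that
$\langle m^{*}\rangle=\overline{\langle m\rangle}$ for all triples $m$. So
every crossing has a unitary matrix. For a morphism $f$ of $\mathcal W$,
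let $f^{\dagger}$ be its conjugate transpose. Clearly
$(f\otimes\id)^{\dagger}=f^{\dagger}\otimes\id$, and (\ref{eleft}) gives
$(\id\otimes f)^{\dagger}=\id\otimes f^{\dagger}$. Thus $\mathcal W$ is a
$C^{*}$-tensor category with a unitary braiding. In a finite-dimensional
$C^{*}$-algebra every idempotent is conjugate to an orthogonal projection.
Hence the completion of $\mathcal W$ under direct sums and orthogonal
projections is equivalent to $\CC$, and $\CC$ is unitary.
\end{proof}

\begin{rem}
The hypothesis on generators involves only the fusion rules. It holds for
any modular category having the fusion rules of an affine Lie algebra of
type $A_{n}$, $B_{n}$, $C_{n}$, $D_{n}$, $E_{6}$, $E_{7}$ or $G_{2}$ at a
positive integral level. Indeed, these rules have generators whose weight
multiplicities are all $1$, and the fusion coefficients of such a generator
are bounded by its weight multiplicities. The hypothesis is also preserved
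under Deligne products.
\end{rem}

\begin{coro}
Let $V$ be a strongly rational vertex operator algebra whose nonvacuum
irreducible modules have positive conformal weights. If the category of
$V$-modules is generated by its multiplicity free simple objects, then it
is a unitary modular category.
\end{coro}

\begin{proof}
The category is modular by \cite{huang}, and its quantum dimensions are
positive by \cite{djx} and \cite{dln}. Apply Theorem \ref{tmain}.
\end{proof}

\end{document}
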